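\documentclass[12pt]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}

\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bC}{\mathbb C}
\newcommand{\sE}{\mathcal E}
\newcommand{\sM}{\mathcal M}
\newcommand{\sO}{\mathcal O}
\newcommand{\sP}{\mathcal P}
\newcommand{\sY}{\mathcal Y}
\newcommand{\fr}{\mathrm{fr}}

\begin{document}

\title{Integral Hodge structures of CM-type}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 14C30, 14K22; Secondary 14F35, 20J06}

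\begin{abstract}
We prove that every effective integral Hodge structure of CM-type and positive weight is a direct summand of the integral cohomology of a smooth projective variety which is finite over a CM abelian variety. No Tate twist is taken and no prime is inverted. Abelian varieties themselves do not suffice in any weight greater than one. More generally, every lattice in a geometric rational Hodge structure of positive weight is a direct summand of the integral cohomology of a smooth projective variety.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Hodge lattice} of weight $n$ is a free abelian group $\Lambda$ of finite rank together with a Hodge structure $\Lambda_{\bC}=\bigoplus_{p+q=n}\Lambda^{p,q}$. It is \emph{effective} if only types with $p,q\geq 0$ occur, and of \emph{CM-type} if it admits a polarization and has commutative Hodge group. A rational Hodge structure is \emph{geometric} if it embeds in the cohomology of a smooth projective complex variety.

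Abdulali \cite[Theorem~3]{AbdulaliCM}, removing a Tate twist from a result of Serre, proved that every effective rational Hodge structure of CM-type is a direct summand of the rational cohomology of a CM abelian variety. He deduced that the general Hodge conjecture for CM abelian varieties follows from the usual one, a result obtained independently by Hazama \cite{Hazama}. A proof of both conjectures for these varieties is given in the recent preprint \cite{OpenAI}, which we shall not use. Abdulali's theorem has been extended to certain noncommutative Hodge groups \cite{AbdulaliIV,AbdulaliSU}, and Kahn and Otsubo \cite[Theorem~2.24]{KahnOtsubo} treat a motivic counterpart.

All of these results are rational: they realize a Hodge lattice only up to isogeny. In weight one nothing is lost, because every lattice in $H^1(A,\bQ)$ belongs to an abelian variety isogenous to $A$. In weight two the Torelli theorems give further cases; for instance, Shioda and Mitani \cite{ShiodaMitani} realize the nontrivial effective CM lattices of rank two as transcendental lattices of abelian surfaces. In general, however, an isogeny of $A$ acts on $H^n(A,\bQ)$ through an exterior power, and so reaches only very special lattices.

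In this paper we prove the integral form of Abdulali's theorem (Theorem~\ref{main}). \emph{Every effective Hodge lattice $\Lambda$ of CM-type and weight $n\geq1$ is a direct summand of the Hodge structure $H^n(X,\bZ)$, for a smooth projective variety $X$ of dimension $n+1$ which is finite over a CM abelian variety $A$.} Up to degree $n$, the rational cohomology of $X$ is that of $A$. There is no condition on the endomorphism ring of $\Lambda$, and a polarization may be prescribed up to a scalar.

One cannot take $X$ to be an abelian variety. Although $\Lambda$ always embeds in some $H^n(A,\bZ)$ with torsion-free cokernel (Proposition~\ref{saturated}), a nonzero CM lattice of type $\{(n,0),(0,n)\}$ with $n\geq2$ is never a direct summand there (Theorem~\ref{obstruction}).

The main step is a substitute for isogenies in higher weight (Theorem~\ref{cover}). For an arbitrary abelian variety $A$, any choice of lattices in the spaces $H^k(A,\bQ)$, $0<k<\dim A$, is realized, up to scaling and modulo torsion, by the cohomology of one smooth finite cover of $A$. The method extends to all varieties (Theorem~\ref{general}): \emph{every lattice in a geometric Hodge structure of weight $n\geq1$ is a direct summand of $H^n(X,\bZ)$ for a smooth projective $X$ of dimension $n+1$.} Thus each rational realization theorem, including those of \cite{AbdulaliIV,AbdulaliSU}, has an integral counterpart. We do not prove that an arbitrary effective CM lattice is a whole cohomology group, and we do not control the torsion in the cohomology of $X$. Some examples are given at the end.

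The construction passes through extensions of a fundamental group by finite groups. In degree two, central extensions suffice; this is the familiar relation between Brauer classes and sublattices (see van Geemen \cite{vanGeemen}). In higher degrees we represent homology classes by aspherical spaces, in the spirit of Kan and Thurston \cite{KanThurston}, using a theorem of Gaifullin \cite{Gaifullin}, and then descend to finite groups by means of Serre's notion of a good group. The passage from finite groups to projective varieties adapts the Godeaux--Serre construction \cite[\S20]{SerreTop} and its version for stacks by Kresch and Vistoli \cite{KreschVistoli}.

\section{Hodge structures}

Varieties are irreducible and, unless stated otherwise, defined over $\bC$. A \emph{lattice} in a rational vector space is a subgroup generated by a basis. Morphisms and direct summands of Hodge lattices are required to respect the Hodge decomposition. Note that $\Lambda\cong c\Lambda$ for $c\in\bQ^{\times}$.

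For a space or a group $X$, we write $H_k(X)$ for integral homology and $H^k(X)_{\fr}$ for the image of $H^k(X,\bZ)$ in $H^k(X,\bQ)$. When the homology is finitely generated, $H^k(X)_{\fr}$ is the lattice dual to the image of $H_k(X)$ in $H_k(X,\bQ)$. If $X$ is smooth and projective, then the Hodge structure $H^k(X,\bZ)$ is isomorphic to the direct sum of $H^k(X)_{\fr}$ and a finite group. It is therefore enough to construct summands of $H^k(X)_{\fr}$.

We use the following facts from \cite[\S2 and the proof of Theorem~3]{AbdulaliCM}. An irreducible rational Hodge structure of CM-type is either a Tate structure, or has dimension one over its endomorphism algebra, which is then a CM-field. If $V$ is effective of weight $n\geq1$, and has dimension one over a CM-field $E$ of endomorphisms, then
\begin{equation}\label{factor}
V\cong U_1\otimes_E\dots\otimes_E U_n,\qquad U_k=H^1(A_k,\bQ),
\end{equation}
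where the $A_k$ are abelian varieties with CM by $E$. The right side is a direct summand of $U_1\otimes_{\bQ}\dots\otimes_{\bQ}U_n$, stable under the action of $E$ on any one factor.

\begin{lemma}\label{polarization}
Let $V$ be an effective rational Hodge structure of CM-type and weight $n\geq1$, with a polarization $\psi$. There exist a CM abelian variety $A$ of dimension $g>n$, an ample class $h$ on $A$, and an embedding of $V$ in the $h$-primitive part of $H^n(A,\bQ)$, such that the form $\int_A xy\,h^{g-n}$ restricts to a nonzero rational multiple of $\psi$.
\end{lemma}

\begin{proof}
Suppose first that $V$ is irreducible and not a Tate structure. Put $E=\End V$, and embed $V$ in $U_1\otimes_{\bQ}\dots\otimes_{\bQ}U_n$ by \eqref{factor}. Choose polarizations $\psi_k$ of the $U_k$ whose adjoint involutions induce complex conjugation on $E$. The restriction $\psi'$ of $\bigotimes_k\psi_k$ to $V$ is a polarization, so $\psi(x,y)=\psi'(ax,y)$ for a totally positive element $a$ of the real subfield of $E$. On replacing $\psi_1(x,y)$ by $\psi_1(ax,y)$ we obtain $\psi'=\psi$. If $V=\bQ(-n/2)$, the same argument applies with $a\in\bQ$ and with all $A_k$ equal to one CM elliptic curve.

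In general, write $V$ as an orthogonal sum of irreducible structures. Let $A$ be the product of all the abelian varieties attached to the summands, and of further polarized CM factors if these are needed to make $g>n$. The chosen polarizations give a polarization of $H^1(A,\bQ)$, which corresponds to a positive rational multiple of an ample class $h$. A product of classes of degree one from distinct factors is primitive for $h$. On the primitive part of $\bigwedge^nH^1(A,\bQ)$, the form $\int_Axy\,h^{g-n}$ is a nonzero multiple of the form induced by the polarization of $H^1(A,\bQ)$, and the latter restricts to $\psi$.
\end{proof}

\section{Groups}

A group $P$ is \emph{good} if, for each subgroup $P'$ of finite index and all $k,m\geq1$, every class in $H^k(P',\bZ/m)$ vanishes on some subgroup of finite index in $P'$. This is one of the equivalent forms of Serre's definition. Finite groups are good, and so are subgroups of finite index in good groups. Iterated extensions of finitely generated free groups are good \cite[I.2.6, Exercises 1 and 2]{SerreGal}; in particular, $\bZ^r$ is good.

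We say that $P$ is of \emph{finite type} if it has a classifying space with finitely many cells in each dimension. For a good group of finite type, inflation is an isomorphism
\begin{equation}\label{inflation}
\varinjlim_Q H^k(Q,\bQ/\bZ)\xrightarrow{\ \sim\ }H^k(P,\bQ/\bZ)=\Hom(H_k(P),\bQ/\bZ),
\end{equation}
where $Q$ runs through the finite quotients of $P$. Indeed, with coefficients $\bZ/m$, the direct limit of the Hochschild--Serre spectral sequences is concentrated in its bottom row. Since $P$ is of finite type, we may then pass to the limit over $m$.

\begin{lemma}\label{quotients}
Let $P$ be a good group of finite type, and let $k\geq1$.
\begin{enumerate}
\item[(a)] A subgroup of finite index in $H_k(P)$ contains the kernel of $H_k(P)\to H_k(Q)$ for every sufficiently large finite quotient $Q$.
\item[(b)] Let $Q$ be a finite quotient of $P$. For every sufficiently large finite quotient $G$, the map $P\to Q$ factors through $G$, and $H_k(G)$ and $H_k(P)$ have the same image in $H_k(Q)$.
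\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply the surjectivity of \eqref{inflation} to the finitely many characters of $H_k(P)$ which vanish on the given subgroup. For (b), apply its injectivity to the finitely many characters of $H_k(Q)$ which vanish on the image of $H_k(P)$.
\end{proof}

Results such as the next lemma are known (see Lorensen \cite{Lorensen}). The proof is short, so we give it.

\begin{lemma}\label{amalgam}
Let $P=B_1*_CB_2$, where $B_1$, $B_2$ and $C$ are good and are retracts of $P$. Then $P$ is good. In particular, a free product of finitely many good groups is good, and so is a finitely generated right-angled Coxeter group.
\end{lemma}

\begin{proof}
We take cohomology with coefficients $\bZ/m$. Let $S$ be the stabilizer of a vertex or an edge of the Bass--Serre tree; it is good, and there is a retraction $r\colon P\to S$. Let $P'$ have finite index in $P$, and let $b\in H^j(P'\cap S)$ with $j\geq1$. Then $b$ vanishes on a subgroup $S'$ of finite index. It therefore vanishes on $P''\cap S$ for every subgroup $P''$ of the finite index subgroup $P'\cap r^{-1}(S')$.

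Now let $a\in H^k(P')$. If $k=1$, then $a$ vanishes on its kernel, so assume $k\geq2$. The group $P'$ has finitely many orbits on the vertices. By the preceding paragraph there is a normal subgroup $P''$ of finite index in $P'$ such that $a$ vanishes on the stabilizers in $P''$ of a set of representatives. By conjugation it vanishes on all vertex stabilizers in $P''$. In the Mayer--Vietoris sequence for the action of $P''$ on the tree, $a|_{P''}$ therefore comes from an element of $\bigoplus_eH^{k-1}(P''_e)$, where $e$ runs through representatives of the finitely many orbits of edges. In the same way, this element vanishes on passing to a normal subgroup $P'''$ of finite index in $P''$. The sequence is compatible with restriction, so $a|_{P'''}=0$.

Free products are the case $C=1$. Let $W_I$ be a right-angled Coxeter group on a finite set $I$. If all generators commute, it is finite. If $s,t\in I$ do not commute, then
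\[
W_I=W_{I\setminus\{s\}}*_{W_{I\setminus\{s,t\}}}W_{I\setminus\{t\}}.
\]
Each $W_J$ with $J\subset I$ is a retract of $W_I$, by the map which kills the other generators. Induction on $|I|$ completes the proof.
\end{proof}

We shall use the following theorem of Gaifullin \cite{Gaifullin,GaifullinURC}. \emph{If $B$ is a path-connected space and $z\in H_k(B)$, $k\geq2$, then a positive multiple of $z$ is the image of the fundamental class under a map $N\to B$, where $N$ is a connected finite cover of the $k$-dimensional Tomei manifold.} The Tomei manifold consists of the real symmetric tridiagonal matrices of size $k+1$ with a fixed simple spectrum. It is closed, orientable and aspherical. It is a small cover of the permutohedron, so its fundamental group has finite index in a finitely generated right-angled Coxeter group (see \cite{DavisJanuszkiewicz,GaifullinURC}).

\begin{proposition}\label{extension}
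Let $\pi$ be a good group of finite type, and let $M_k$ be a lattice in $H_k(\pi,\bQ)$ for $2\leq k\leq d$. There are positive integers $c_k$ with the following property. For every sufficiently large finite quotient $Q$ of $\pi$, there is a surjection $G\to Q$ of finite groups such that, for $\Pi=\pi\times_QG$ and $2\leq k\leq d$,
\begin{enumerate}
\item[(a)] the image of $H_k(\Pi)$ in $H_k(\pi,\bQ)$ is $c_kM_k$;
\item[(b)] $H_k(\Pi)$ and $H_k(G)$ have the same image in $H_k(Q)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first construct, for $1\leq k\leq d$, a good group $P_k$ with a finite classifying space of dimension at most $k$, and a surjection $P_k\to\pi$, such that $H_j(P_k)$ has image $c_jM_j$ in $H_j(\pi,\bQ)$ for $2\leq j\leq k$. For $P_1$ we take a finitely generated free group.

Suppose that $P_{k-1}$ has been constructed, and let $z_1,\dots,z_r$ be a basis of $M_k$. Gaifullin's theorem gives maps $N_i\to K(\pi,1)$ which send $[N_i]$ to $q_iz_i$ in rational homology, with $q_i$ a positive integer. The groups $\pi_1(N_i)$ are good by Lemma~\ref{amalgam}. We replace the $N_i$ by connected finite covers in three steps, each of which multiplies $q_i$ by the degree.

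First, for $2\leq j<k$, the homomorphism
\[
H_j(N_i)\longrightarrow H_j(\pi,\bQ)/c_jM_j
\]
amounts to finitely many classes in $H^j(N_i,\bQ/\bZ)$. By \eqref{inflation} they vanish on a finite cover. We may thus assume that $H_j(N_i)$ maps into $c_jM_j$.

Second, the Coxeter group containing $\pi_1(N_i)$ is infinite, because $N_i$ is closed and aspherical. It has two generators which do not commute, and so it retracts onto an infinite dihedral group. After passing to a finite cover, we may assume that $\pi_1(N_i)$ maps onto $\bZ$.

Third, $N_i$ now has connected covers of every degree. We may therefore assume that all the $q_i$ are equal to one positive integer $c_k$.

Put $P_k=P_{k-1}*\pi_1(N_1)*\dots*\pi_1(N_r)$. This group is good by Lemma~\ref{amalgam}. Its classifying space is the wedge of $K(P_{k-1},1)$ and the $N_i$, so its homology has the required images in degrees less than $k$. In degree $k$ its homology is generated by the classes $[N_i]$, and has image $c_kM_k$. This completes the induction.

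Let $P=P_d$, and let $B_k\subset H_k(\pi)$ be the inverse image of $c_kM_k$. It has finite index. By Lemma~\ref{quotients}(a), for $Q$ sufficiently large, each $B_k$ contains the kernel of $H_k(\pi)\to H_k(Q)$. Regard $Q$ as a quotient of $P$. By Lemma~\ref{quotients}(b), there is a factorization $P\to G\to Q$, with $G$ finite, such that $H_k(G)$ and $H_k(P)$ have the same image in $H_k(Q)$ for $2\leq k\leq d$.

The maps from $P$ to $\pi$ and to $G$ define a homomorphism $P\to\Pi$. This gives (b), and shows that the image in (a) contains $c_kM_k$. Conversely, let $z\in H_k(\pi)$ come from $H_k(\Pi)$. Its image in $H_k(Q)$ comes from $H_k(G)$, hence from $H_k(P)$, hence from $B_k$. Since $B_k$ contains the kernel of $H_k(\pi)\to H_k(Q)$, we have $z\in B_k$.
\end{proof}

The kernel of $\Pi\to\pi$ is finite, so the two groups have the same rational cohomology. If $M_k$ is dual to a lattice $\Lambda_k\subset H^k(\pi,\bQ)$, then (a) says that
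\begin{equation}\label{lattice}
H^k(\Pi)_{\fr}=c_k^{-1}\Lambda_k.
\end{equation}

\section{Abelian varieties}

\begin{lemma}\label{lefschetz}
Let $Z$ be a smooth open subvariety of a projective variety, with complement of codimension greater than $d$, where $1\leq d\leq\dim Z$. A general linear section $X$ of dimension $d$ is a smooth projective variety contained in $Z$. The inclusion $X\subset Z$ induces isomorphisms on integral homology and cohomology in degrees less than $d$.
\end{lemma}

\begin{proof}
A general section misses the complement of $Z$, and is smooth by Bertini's theorem. The pair $(Z,X)$ is $d$-connected by the Lefschetz theorem for general linear sections of a smooth quasiprojective variety \cite[Part~II, \S1.2]{GoreskyMacPherson}.
\end{proof}

\begin{theorem}\label{cover}
Let $A$ be an abelian variety of dimension $g\geq2$, and let $\Lambda_k$ be any lattice in $H^k(A,\bQ)$, for $1\leq k<g$. There exist a smooth projective variety $X$, a finite surjective morphism $f\colon X\to A$, and positive integers $c_k$, such that, for $1\leq k<g$,
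\[
f^*\colon H^k(A,\bQ)\longrightarrow H^k(X,\bQ)
\]
is an isomorphism carrying $c_k^{-1}\Lambda_k$ onto $H^k(X)_{\fr}$.

If $A$ is defined over a subfield $K$ of $\bC$, then $X$ and $f$ can be chosen over $K$ if and only if every $\Lambda_k\otimes\widehat{\bZ}$ is stable under the action of $\Gal(\overline K/K)$ on \'etale cohomology.
\end{theorem}

\begin{proof}
Let $M_k\subset H_k(A,\bQ)$ be the lattice dual to $\Lambda_k$. Choose $c_1$ with $c_1M_1\subset H_1(A)$, and replace $A$ by the isogenous abelian variety which corresponds to this subgroup. We may then assume that $\Lambda_1=H^1(A,\bZ)$.

Apply Proposition~\ref{extension} to $\pi=\pi_1(A)$ and $M_2,\dots,M_{g-1}$, with $Q=\pi/m\pi=A[m]$ for a sufficiently divisible $m$. Let $A'\to A$ be the covering with group $Q$, and let $G$ act on $A'$ through $Q$. Since $\Pi\to\pi$ is surjective, \eqref{lattice} also holds for $k=1$, with $c_1=1$.

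A high power of the pullback of an ample line bundle on $A$ gives an equivariant embedding $A'\subset\bP(W_0)$, where $W_0$ is a linear representation of $Q$. Let $W$ be the sum of $g+1$ copies of the regular representation of $G$, and let $W^{\circ}$ be the set of vectors with trivial stabilizer. Its complement is a finite union of linear subspaces of codimension at least $g+1$, so $W^{\circ}$ is $2g$-connected. Let $J\subset\bP(W_0\oplus W)$ be the join of $A'$ and $\bP(W)$, and put
\[
T=\{\,[w_0:w]\in J\mid w_0\neq0,\ w\in W^{\circ}\,\}.
\]
Then $T\to A'$ is a fibre bundle with fibre $W^{\circ}$. Since $\dim J=g+\dim W$, the complement of $T$ in $J$ has codimension at least $g+1$.

The group $G$ acts freely on $T$. Indeed, an element which fixes $[w_0:w]$ fixes a point of $A'$, and so maps to $1$ in $Q$. It then fixes $w_0$, and hence $w$. Thus $Z=T/G$ is a smooth open subvariety of the projective variety $J/G$, with complement of codimension at least $g+1$.

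Let $\widetilde T$ be the pullback of $T$ to the universal cover of $A'$. It is $2g$-connected, and $\Pi=\pi\times_QG$ acts on it freely and properly discontinuously with quotient $Z$. Hence $H_k(Z)=H_k(\Pi)$ for $k\leq2g$, compatibly with the maps to $H_k(A)=H_k(\pi)$. Let $X\subset Z$ be a general linear section of dimension $g$, and let $f\colon X\to A$ be the projection. The fibres of $Z\to A$ are open subsets of affine varieties. So $f$ is finite, and is surjective because $\dim X=g$. The assertion about $f^*$ follows from Lemma~\ref{lefschetz} and \eqref{lattice}.

We turn to the field of definition. The condition is necessary, because $f^*$ is Galois equivariant when $f$ is defined over $K$. Suppose that it holds. Then the initial isogeny is defined over $K$, and so is $A'\to A$, which is multiplication by $m$. Let $\Delta\subset\Aut Q$ be the image of $\Gal(\overline K/K)$. We shall modify $G$ so that $\Delta$ acts on it.

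For $2\leq k<g$, let $I_k\subset H_k(Q)$ be the image of $c_kM_k\subset H_k(\pi)=\bigwedge^k\pi$. By Proposition~\ref{extension}(b), it is also the image of $H_k(G)$. By Lemma~\ref{quotients}(a), we may assume $m$ chosen so that $c_kM_k$ is the whole inverse image of $I_k$. The map $\bigwedge^k\pi\to H_k(Q)$ is reduction modulo $m$ followed by the Pontryagin product $\bigwedge^kQ\to H_k(Q)$. Our hypothesis therefore implies that $I_k$ is stable under $\Delta$.

Let $F$ be the free product of copies $G_{\delta}$ of $G$ indexed by $\delta\in\Delta$. Map $G_{\delta}$ to $Q$ by the given surjection followed by $\delta$. The group $\Delta$ acts on $F$ by permuting the copies, and $F\to Q$ is equivariant. The image of $H_k(F)$ in $H_k(Q)$ is $\sum_{\delta}\delta I_k=I_k$. Since $F$ is good and of finite type, Lemma~\ref{quotients}(b) gives a finite quotient $G'$ of $F$, lying over $Q$, such that $H_k(G')$ has image $I_k$ for $2\leq k<g$. On intersecting the $\Delta$-conjugates of the kernel, we may assume that $\Delta$ acts on $G'$. The image of $H_k(\pi\times_QG')$ in $H_k(\pi)$ lies in the inverse image of $I_k$. It contains $c_kM_k$, since there is a homomorphism $G\to G'$ over $Q$. So it equals $c_kM_k$.

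We may thus replace $G$ by $G'$, which is the group of geometric points of a finite \'etale $K$-group mapping onto $A[m]$. The representations $W_0$ and $W$, and the varieties $J/G$ and $Z$, can now be formed over $K$. As $K$ is infinite, the general linear section can be chosen over $K$ as well.
\end{proof}

\begin{theorem}\label{main}
Let $\Lambda$ be an effective Hodge lattice of CM-type and weight $n\geq1$, with a polarization $\psi$. There exist a smooth projective variety $X$ of dimension $n+1$, an ample class $h$ on $X$, and a finite morphism $f\colon X\to A$ to a CM abelian variety, such that
\begin{enumerate}
\item[(a)] $f^*\colon H^k(A,\bQ)\to H^k(X,\bQ)$ is an isomorphism for $k\leq n$;
\item[(b)] $\Lambda$ is isomorphic to a direct summand of the Hodge structure $H^n(X,\bZ)$;
\item[(c)] this summand is primitive for $h$ in rational cohomology, and the form $\int_Xxy\,h$ restricts on it to a nonzero rational multiple of $\psi$.
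\end{enumerate}
\end{theorem}

\begin{proof}
Apply Lemma~\ref{polarization} to $V=\Lambda_{\bQ}$, and denote the resulting ample class on $A$ by $h_A$. Write $H^n(A,\bQ)=V\oplus V'$ as a Hodge structure, and choose any lattice $\Lambda'$ in $V'$. Theorem~\ref{cover}, with $\Lambda_n=\Lambda\oplus\Lambda'$, gives a finite cover $X_0\to A$ with $H^n(X_0)_{\fr}\cong\Lambda\oplus\Lambda'$. The pullback of $h_A$ to $X_0$ is ample. Let $X$ be the intersection of $g-n-1$ general divisors in a very ample multiple of it, and put $h=f^*h_A$. The Lefschetz hyperplane theorem gives (a) and (b).

The class $f_*[X]$ is a positive multiple of $h_A^{g-n-1}$. This gives the assertion about $\psi$. It also shows that $\int_Xv\,w\,h^2=0$ for $v\in V$ and $w\in H^{n-2}(A,\bQ)$. By (a) and Poincar\'e duality, $vh^2=0$.
\end{proof}

For (a) and (b), any abelian variety $A$ of dimension greater than $n$ with $\Lambda_{\bQ}\subset H^n(A,\bQ)$ will do. In particular, if $\Lambda_{\bQ}$ has CM by $E$, we may take a product of abelian varieties with CM by $E$, as in \cite{AbdulaliCM}.

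We next examine what can be done without passing to a cover.

\begin{proposition}\label{saturated}
Every effective Hodge lattice $\Lambda$ of CM-type and weight $n\geq1$ embeds, with torsion-free cokernel, in $H^n(A,\bZ)$ for some CM abelian variety $A$.
\end{proposition}

\begin{proof}
After adding a summand $\bZ(-n/2)$ if necessary, we may assume that the Tate part of $V=\Lambda_{\bQ}$ has even dimension. Then $V$ is free of rank one over a product $E$ of CM-fields acting by endomorphisms. Applying \eqref{factor} to each factor of $E$, and dualizing, we find CM Hodge structures $U_k$ of type $\{(1,0),(0,1)\}$, free of rank one over $E$, and a morphism
\[
\mu\colon U_1^{\vee}\otimes_{\bQ}\dots\otimes_{\bQ}U_n^{\vee}\longrightarrow U_1^{\vee}\otimes_E\dots\otimes_EU_n^{\vee}\cong V^{\vee}.
\]
Every $z\in\Lambda^{\vee}$ has the form $\mu(u_1\otimes\dots\otimes u_n)$. Fix lattices $L^0_k\subset U_k^{\vee}$, and put $L_k=\bZ u_k+mL_k^0$. For $m$ sufficiently divisible, $\mu(L_1\otimes\dots\otimes L_n)$ lies in $\Lambda^{\vee}$, and it contains $z$. Each $L_k$ is the first homology of a CM abelian variety. If $A_z$ denotes their product, the K\"unneth projection gives a morphism $H_n(A_z)\to\Lambda^{\vee}$ whose image contains $z$. Let $A$ be the product of the $A_z$ as $z$ runs through a basis. We obtain a surjection $H_n(A)\to\Lambda^{\vee}$, whose dual is the required embedding.
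\end{proof}

\begin{theorem}\label{obstruction}
Let $n\geq2$, and let $\Lambda\neq0$ be a Hodge lattice of CM-type with $\Lambda_{\bC}=\Lambda^{n,0}\oplus\Lambda^{0,n}$. Then $\Lambda$ is not a direct summand of $H^n(A,\bZ)$ for any abelian variety $A$.
\end{theorem}

\begin{proof}
Suppose that $\varepsilon$ is an endomorphism of the Hodge lattice $H^n(A,\bZ)$ which projects onto $\Lambda$. Let $e$ be the projection of $\Lambda_{\bC}$ onto $\Lambda^{0,n}$ along $\Lambda^{n,0}$. We claim that $e$ preserves $\Lambda\otimes R$ for every valuation ring $R$ with fraction field $\bC$.

Put $L=H^1(A,R)$ and $L_1=L\cap H^{1,0}(A)$. Finitely generated torsion-free $R$-modules are free, so $L=L_1\oplus L_2$ with both summands free of rank $g=\dim A$. Consider the map $L_2\to H^{1,0}(A)$ which takes the $(1,0)$-component. By pivoting on entries of least valuation, its matrix can be diagonalized by changes of basis over $R$. We obtain bases $x_1,\dots,x_g$ of $L_1$ and $w_1,\dots,w_g$ of $L_2$, and numbers $b_j\in\bC$, such that the vectors
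\[
y_j=w_j-b_jx_j
\]
form a basis of $H^{0,1}(A)$.

Let $v\in\Lambda\otimes R$. With the usual notation for exterior products,
\[
v=\sum_{|I|=n}(a_Ix_I+c_Iy_I),\qquad a_I,c_I\in\bC.
\]
Expand $v$ in the basis of $\bigwedge^nL$ formed by the monomials in the $x_j$ and $w_j$. For a proper subset $S$ of $I$, the coefficient of $x_S\wedge w_{I\setminus S}$ is $\pm c_I\prod_{j\in S}b_j$. All these numbers therefore lie in $R$. It follows that, with $i=\min I$, the element
\[
v_I=c_I\,w_i\wedge y_{I\setminus\{i\}}=c_Iy_I+c_Ib_i\,x_i\wedge y_{I\setminus\{i\}}
\]
belongs to $\bigwedge^nL$. Its last term has type $(1,n-1)$, and is killed by $\varepsilon$ because $n\geq2$. Hence
\[
e(v)=\varepsilon\Bigl(\sum_Ic_Iy_I\Bigr)=\varepsilon\Bigl(\sum_Iv_I\Bigr)\in\Lambda\otimes R,
\]
which proves the claim.

Thus, in a basis of $\Lambda$, the entries of $e$ lie in every valuation ring of $\bC$, and are algebraic integers. Let $K$ be a finite Galois extension of $\bQ$ which contains them. The operator $e$ lies in the complex span of the Hodge group, which is a commutative algebra defined over $\bQ$. So $e$ commutes with its Galois conjugates. If $\sigma\in\Gal(K/\bQ)$ lies in the inertia group of a finite prime $\mathfrak p$, then $e(1-\sigma e)$ and $(1-e)\,\sigma e$ are idempotents congruent to $0$ modulo $\mathfrak p$. Both therefore vanish, and $\sigma e=e$. By Minkowski's theorem these inertia groups generate $\Gal(K/\bQ)$. Hence $e$ is rational, which contradicts $\overline e=1-e$.
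\end{proof}

Such lattices exist for every CM-field and every $n\geq2$: take all the $U_k$ equal in \eqref{factor}.

\section{Geometric Hodge structures}

For a smooth projective variety $Y$, let $N^1H^n(Y,\bQ)$ be the space of classes which vanish on some nonempty Zariski open set. We recall two results of Deligne. If $U\subset Y$ is a nonempty open set, then the image of $H^n(Y,\bQ)$ in $H^n(U,\bQ)$ is the lowest weight part $W_nH^n(U,\bQ)$ \cite[3.2.17]{HodgeII}. If $Y\setminus U$ lies in a divisor $D$, then the kernel lies in the Gysin image of $H^{n-2}(\widetilde D,\bQ)(-1)$, where $\widetilde D$ is the disjoint union of resolutions of the components of $D$ \cite[8.2.8]{HodgeIII}.

Call a smooth quasiprojective variety \emph{elementary} if it is aspherical, and its fundamental group is an iterated extension of finitely generated free groups. This group is then good and of finite type. Elliptic curves are elementary, and so are products of elementary varieties. By Artin \cite[Expos\'e~XI, \S\S3--4]{SGA4}, every smooth variety contains a nonempty elementary open subvariety.

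\begin{lemma}\label{elementary}
Every geometric Hodge structure $V$ of weight $n\geq1$ embeds in $W_nH^n(U,\bQ)$ for some elementary variety $U$.
\end{lemma}

\begin{proof}
By taking products we reduce to the case of an irreducible $V$. We argue by induction on $n$, allowing $n=0$. Let $V\subset H^n(Y,\bQ)$, and let $U\subset Y$ be elementary. If $V$ has nonzero image in $H^n(U,\bQ)$, we are done. Otherwise $n\geq2$, and $V(1)$ is geometric, by the description of the kernel and the semisimplicity of polarizable Hodge structures. By induction, $V(1)$ embeds in $W_{n-2}H^{n-2}(U_1,\bQ)$ with $U_1$ elementary. Then $V$ embeds in $W_nH^n(U_1\times C,\bQ)$ for an elliptic curve $C$.
\end{proof}

The next proposition allows us to return from open to projective varieties without changing the lattice. The comparison \eqref{roots} in its proof is known in much greater generality \cite{CSST}.

\begin{proposition}\label{compactify}
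Let $Z$ be a smooth quasiprojective variety, let $n\geq1$, and put $L=H^n(Z)_{\fr}\cap W_nH^n(Z,\bQ)$. There is a smooth projective variety $X$ of dimension $n+1$, with an isomorphism of Hodge lattices
\[
H^n(X)_{\fr}\cong L\oplus L',\qquad L'\subset N^1H^n(X,\bQ).
\]
\end{proposition}

\begin{proof}
Let $j\colon Z\to Y$ be a smooth projective compactification whose boundary $D_1\cup\dots\cup D_s$ has simple normal crossings. Let $\rho_m\colon\sY_m\to Y$ be the stack obtained by extracting an $m$-th root of each $D_i$ \cite{Cadman}. It is smooth, contains $Z$ as an open substack, and has coarse space $Y$. Over a small polydisc around a point which lies on exactly $r$ of the $D_i$, it is the quotient of a polydisc by $\mu_m^r$, acting on $r$ of the coordinates.

We first show that restriction gives an isomorphism
\begin{equation}\label{roots}
\varinjlim_mH^n(\sY_m,\bQ/\bZ)\xrightarrow{\ \sim\ }H^n(Z,\bQ/\bZ),
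\end{equation}
where the integers $m$ are ordered by divisibility. At a point as above, the map on stalks of $R^q\rho_{m*}(\bQ/\bZ)\to R^qj_*(\bQ/\bZ)$ is the inflation
\[
H^q((\bZ/m)^r,\bQ/\bZ)\longrightarrow H^q(\bZ^r,\bQ/\bZ).
\]
By \eqref{inflation} it becomes an isomorphism in the limit. Sheaf cohomology on the compact space $Y$ commutes with direct limits, so \eqref{roots} follows from the Leray spectral sequences.

Choose a section $\sigma\colon L_{\bQ}\to H^n(Y,\bQ)$ of the restriction map which is a morphism of Hodge structures. A rational cohomology class comes from an integral one exactly when its image with coefficients $\bQ/\bZ$ is zero. So, for $v\in L$, the image of $\sigma(v)$ in $H^n(Y,\bQ/\bZ)$ vanishes on $Z$. Applying \eqref{roots} to a basis of $L$, we find $m$ such that
\begin{equation}\label{integral}
\rho_m^*\sigma(L)\subset H^n(\sY_m)_{\fr}.
\end{equation}

Let $\sM_i$ be the tautological $m$-th root of $\sO(D_i)$ on $\sY_m$. Put
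\[
\sE=(\sO\oplus\sM_1\oplus\dots\oplus\sM_s)^{\oplus(n+2)},
\]
and let $\sP\to\sY_m$ be the bundle of lines in $\sE$. The coarse space of $\sP$ is $\Proj_Y(\rho_{m*}\Sym\sE^{\vee})$, which is a projective variety. A nontrivial element of a stabilizer $\mu_m^r$ acts trivially on $\sO$ and nontrivially on some $\sM_i$. Each of its eigenspaces in the fibre of $\sE$ therefore has codimension at least $n+2$. Consequently, the locus $T\subset\sP$ of points with trivial stabilizer is a smooth open subvariety of the coarse space, with complement of codimension at least $n+2$. The $\sM_i$ are trivial over $Z$, so $T$ contains $Z\times\bP^t$ as an open subset, where $t+1$ is the rank of $\sE$.

Lemma~\ref{lefschetz} gives a smooth projective $X\subset T$ of dimension $n+1$ with $H^n(T,\bZ)\cong H^n(X,\bZ)$. In particular, $H^n(T,\bQ)$ is pure of weight $n$. The morphism $T\to Y$ factors through $\sY_m$. By \eqref{integral}, the pullback of $\sigma$ is thus a morphism of Hodge lattices $i\colon L\to H^n(T)_{\fr}$. Restriction to $Z\times\{\mathrm{point}\}$ preserves integrality and is a morphism of mixed Hodge structures. It therefore defines a morphism $p\colon H^n(T)_{\fr}\to L$, and $p\circ i$ is the identity. Put $L'=\ker p$. The classes in $L'$ vanish rationally on $Z\times\bA^t$, and the general section $X$ meets this open set. Hence $L'\subset N^1H^n(X,\bQ)$.
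\end{proof}

\begin{theorem}\label{general}
Let $\Lambda$ be a Hodge lattice of weight $n\geq1$. Then $\Lambda_{\bQ}$ is geometric if and only if
\[
H^n(X)_{\fr}\cong\Lambda\oplus\Lambda'
\]
for a smooth projective variety $X$ of dimension $n+1$ and a Hodge lattice $\Lambda'$. If $\Lambda_{\bQ}\cong H^n(Y,\bQ)/N^1H^n(Y,\bQ)$ for a smooth projective variety $Y$, then we may also require that $\Lambda'\subset N^1H^n(X,\bQ)$.
\end{theorem}

\begin{proof}
One implication is clear. Assume that $V=\Lambda_{\bQ}$ is geometric. If $n=1$, then $\Lambda=H^1(Z,\bZ)$ for an abelian variety $Z$, and Proposition~\ref{compactify} applies. Let $n\geq2$.

Embed $V$ in $W_nH^n(U,\bQ)$ as in Lemma~\ref{elementary}. Choose a lattice $\Lambda^{(1)}$ in a Hodge complement of $V$ in $W_nH^n(U,\bQ)$, and a lattice $\Lambda^{(2)}$ in a linear complement of $W_nH^n(U,\bQ)$ in $H^n(U,\bQ)$. Apply Proposition~\ref{extension} to $\pi=\pi_1(U)$, with $M_n$ dual to $\Lambda\oplus\Lambda^{(1)}\oplus\Lambda^{(2)}$ and with arbitrary $M_k$ for $2\leq k<n$. The covering $U'\to U$ with group $Q$ is algebraic, by the Riemann existence theorem.

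Let $W^{\circ}$ be the set of vectors with trivial stabilizer in the sum of $n+1$ copies of the regular representation of $G$. Then
\[
Z=(U'\times W^{\circ})/G
\]
is a smooth quasiprojective variety with fundamental group $\Pi$ and with $2n$-connected universal cover. The morphism $Z\to U$ therefore induces an isomorphism of mixed Hodge structures $H^n(U,\bQ)\cong H^n(Z,\bQ)$. By \eqref{lattice},
\[
H^n(Z)_{\fr}\cap W_nH^n(Z,\bQ)=c_n^{-1}(\Lambda\oplus\Lambda^{(1)}).
\]
Proposition~\ref{compactify} now gives $X$, with $\Lambda'\cong\Lambda^{(1)}\oplus L'$.

For the last assertion, take for $U$ an elementary open subvariety of $Y$ on which all of $N^1H^n(Y,\bQ)$ vanishes. Then $V\cong W_nH^n(U,\bQ)$, so that $\Lambda^{(1)}=0$.
\end{proof}

\section{Examples}

\begin{example}
Let $E$ be an imaginary quadratic field, and let $\mathfrak a\subset E$ be any lattice; its order may have any conductor. Give $\mathfrak a$ the Hodge structure of weight $n\geq2$ in which the two eigenspaces of $E$ have types $(n,0)$ and $(0,n)$. By Theorem~\ref{obstruction}, $\mathfrak a$ is not a direct summand of the integral cohomology of any abelian variety.

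Let $C$ be an elliptic curve with CM by $E$. Divisor classes span $H^{1,1}(C^n)$, and every monomial in the $dz_i$ and $d\bar z_j$ which involves both kinds of differential is divisible by a class of type $(1,1)$. Hence $H^n(C^n,\bQ)/N^1H^n(C^n,\bQ)\cong\mathfrak a_{\bQ}$. Theorem~\ref{general} gives a variety $X$ of dimension $n+1$ such that $H^n(X)_{\fr}$ is the direct sum of $\mathfrak a$ and a lattice of classes supported, rationally, on a divisor. For $n=2$ we obtain a threefold with
\[
H^2(X)_{\fr}\cong\mathfrak a\oplus\bZ(-1)^{\rho}.
\]
Here the dimension cannot be lowered when $\mathfrak a\not\cong\bZ[i]$. Indeed, on a surface such a decomposition would be orthogonal, and the cup product on $\mathfrak a$ would be unimodular and positive definite. A quarter turn would then be an automorphism of the Hodge lattice $\mathfrak a$, which forces $\mathfrak a\cong\bZ[i]$.
\end{example}

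\begin{example}
Let $(\Lambda,\psi)$, $X$ and $h$ be as in Theorem~\ref{main}, and let $Y$ be a smooth divisor whose class is a multiple of $h$. By the Lefschetz theorem, $H^n(X,\bZ)\to H^n(Y,\bZ)$ is injective with torsion-free cokernel. Thus every polarized effective CM lattice of weight $n\geq1$ is a saturated sublattice of the middle cohomology of an $n$-dimensional variety, and the cup product restricts on it to a multiple of the given polarization. For $n=1$ and a principal polarization, this is the classical description of an abelian variety as a Prym--Tyurin variety.
\end{example}

\begin{example}
Let $A$ be an abelian variety over a number field $K\subset\bC$, let $0<n<\dim A$, and let $L$ be a Galois stable $\bZ_{\ell}$-lattice in $H^n(A_{\overline K},\bQ_{\ell})$. There is a lattice in $H^n(A(\bC),\bQ)$ which gives $L$ at $\ell$ and the standard lattice at all other primes. By Theorem~\ref{cover}, the Galois module $L$ is isomorphic to $H^n(X_{\overline K},\bZ_{\ell})$ modulo torsion, for a smooth projective $X$ over the same field $K$. For instance, if $C$ is an elliptic curve over $K$, then $\Sym^nH^1(C_{\overline K},\bQ_{\ell})$ is a direct summand of $H^n(C^{n+1}_{\overline K},\bQ_{\ell})$. Every stable lattice in this symmetric power is therefore a direct summand of the $\ell$-adic cohomology, modulo torsion, of a finite cover of $C^{n+1}$ defined over $K$.
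\end{example}

\end{document}
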